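\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[The lifespan of the biharmonic hypersurface flow]
{A short proof of the lifespan theorem for the biharmonic hypersurface flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Hong and Tian bounded the existence time of the biharmonic flow of a closed
hypersurface in $\R^{n+1}$ from below, in terms of the scale at which the
second fundamental form is small in $L^n$. We give a short proof of their
theorem which is the same for all $n\geq 2$. It uses two energy inequalities
with a fixed exponential weight, and needs no Gagliardo--Nirenberg
inequalities, no covering argument and no bound on area ratios. All constants
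depend only on $n$. The proof also applies to the Willmore flow in higher
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

In his work on the harmonic map flow of surfaces, Struwe \cite{St} showed that
a solution stays smooth until its energy concentrates. Kuwert and Sch\"atzle
\cite{KS} carried this principle over to a fourth order equation, the Willmore
flow of surfaces. If the second fundamental form of the initial surface is small
in $L^2$ on all balls of radius $R$, then their solution lives for a time of
order $R^4$.

Another fourth order flow comes from the theory of biharmonic submanifolds
(see Chen \cite{Ch}). Let $M^n$ be closed and orientable. For a family of
immersions $f_t=f(\cdot,t):M\to\R^{n+1}$, we denote by $g$, $d\mu_t$, $\nu$,
$A$ and $H=\tr A$ the metric, volume element, unit normal, second fundamental
form and mean curvature. The \emph{biharmonic flow} is
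\begin{equation}\label{BF}
\frac{\partial f}{\partial t}=-\Delta^2 f
=-\big(\Delta H-H|A|^2\big)\nu+2\mathbf S(\nabla H)+H\nabla H,
\end{equation}
where $\mathbf S$ is the Weingarten operator.

Bernard, Wheeler and Wheeler \cite{BWW} proved a lifespan theorem for
\eqref{BF} when $n=2$, and when $n=4$ under local smallness of
$\int(|A|^4+|\nabla A|^2)\,d\mu$. Fu, Hong and Tian
\cite[Theorems 1.1 and 1.2]{FHT} showed that local smallness of
$\int|A|^n d\mu$ suffices in every dimension. The purpose of this paper is to
give a short proof of their result, in the following form.

\begin{theorem}\label{T1}
For each $n\geq2$ there are positive constants $\varepsilon_0(n)$, $C(n)$ and
$C_k(n)$, $k\geq 0$, with the following property. Let $f_0:M^n\to\R^{n+1}$ be a
smooth immersion such that, for some $R>0$,
\begin{equation}\label{small}
\int_{f_0^{-1}(B_{2R}(x))}|A_0|^n\,d\mu_0\leq\varepsilon\leq\varepsilon_0
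\qquad\text{for all }x\in\R^{n+1}.
\end{equation}
Then the maximal existence time of \eqref{BF} satisfies $T>R^4$. Moreover, for
$0\leq t\leq R^4$, $x\in\R^{n+1}$ and $k\geq0$,
\begin{equation}\label{concl}
\int_{f_t^{-1}(B_R(x))}|A|^n\,d\mu_t\leq C\varepsilon,
\qquad t^{\frac{k+1}4}|\nabla^kA|\leq C_k\,\varepsilon^{1/n}.
\end{equation}
\end{theorem}

The proof in \cite{FHT} treats $n=4$, $n=5$ and $n\geq6$ separately. It develops
several local Gagliardo--Nirenberg inequalities on the moving hypersurface and
combines them with energy estimates by a covering argument. We keep its basic
plan, which is to propagate an $L^2$ norm of $A$, absorbing the nonlinear terms
by the Michael--Simon inequality as in \cite{KS}, and to recover the $L^n$ norm
by smoothing. Two changes make the plan short.

First, our continuity argument assumes the bounds
$|\nabla^kA|\leq\kappa t^{-(k+1)/4}$ for $k\leq n+2$. They make the higher order
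estimates linear, and they give the hypersurface bounded geometry at the final
time. Second, we replace all cut-off functions by one weight, which does not
depend on time and decays exponentially in the intrinsic distance $d$ of the
\emph{final} hypersurface. With the final time scaled to $1$, the outcome is the
pointwise estimate
\[
|\nabla^kA|^n(p,1)\leq C\int_M e^{-2d(p,q)}\,|A_0|^n(q)\,d\mu_0(q).
\]
The supremum over $p$ gives the second inequality in \eqref{concl}, and
integration over $p$ gives the first.

The separate devices have precedents. Exponential weights in energy estimates go
back to Gaffney \cite{Ga}. Assuming pointwise bounds on half of the derivatives
is customary for nonlinear wave equations \cite{Kl}. Streets \cite{Str} used
time-weighted energies with a fixed cut-off function for fourth order flows of
metrics. Chan, Chen and Lee \cite{CCL} combined scale invariant curvature decay
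with small concentration in a continuity argument for the Ricci flow. Han and
Wang \cite{HW} estimated the initial area of a single sheet from a later time
of the mean curvature flow, assuming a bound on area ratios.

\begin{remark}
The $L^n$ bound in \cite[Theorem 1.1]{FHT} is written for $0\leq t\leq T$. As in
the proof given there, this has to be read as $0\leq t\leq\delta R^4$, since a
round sphere shrinks to a point. Theorem \ref{T1} gives $\delta=1$.
\end{remark}

\begin{remark}
To compare the $L^2$ and $L^n$ norms, \cite{FHT} uses the area bound
$\mu_t(f_t^{-1}(B_r))\leq Cr^n$ (Lemma 4.2 there). With $C=C(n)$, this does not
follow from \eqref{small}, even at $t=0$. Indeed, take an $N$-fold cover of a
fixed embedded $S^1\times S^{n-1}$ and dilate it by a large factor $L$. Then
\eqref{small} holds with $R=1$ and $\varepsilon=CNL^{-n}$, while some unit balls
contain area of order $N$. An intrinsic weight sees one sheet at a time, so we
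need no such bound.
\end{remark}

The Willmore flow in higher dimensions is defined in \cite{FHT} as the gradient
flow of $\frac12\int_M|A|^2d\mu$, that is,
\begin{equation}\label{WF}
\frac{\partial f}{\partial t}
=-\Big(\Delta H-\frac12H|A|^2+\tr A^3\Big)\nu .
\end{equation}
Our argument covers it as well.

\begin{theorem}\label{T2}
Theorem \ref{T1} holds for the flow \eqref{WF}. Moreover, every closed
hypersurface satisfying \eqref{small} has
$\int_M|A_0|^2d\mu_0\geq c(n)R^{n-2}$, where $c(n)>0$.
\end{theorem}

Section 2 collects the standard facts that we use and constructs the weight.
Section 3 contains the two energy inequalities. Theorem \ref{T1} is proved in
Section 4 and Theorem \ref{T2} in Section 5.

\section{Basic facts on the flow}

Since $M$ is closed, the tangential part of \eqref{BF} can be removed by a
family of diffeomorphisms of $M$. This affects neither $T$ nor \eqref{concl}. So
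both \eqref{BF} and \eqref{WF} are covered by the normal flow
\begin{equation}\label{NF}
\partial_tf=F\nu,\qquad F=-\Delta H+aH|A|^2+b\tr A^3,\qquad |a|,|b|\leq1,
\end{equation}
with constants $a,b$. It is invariant under the scaling
$f\mapsto r^{-1}f(\cdot,r^4t)$. From now on we work with \eqref{NF}, and $C$
depends only on $n$ unless stated otherwise.

We write $P^m_r$ for any universal linear combination of contractions of
$\nabla^{i_1}A\otimes\dots\otimes\nabla^{i_r}A$ with $i_1+\dots+i_r=m$. The usual
variation formulas (see \cite{HP,KS}) are
\begin{equation}\label{var}
\begin{gathered}
\partial_tg=-2FA,\qquad \partial_td\mu=-HF\,d\mu,\qquad
\partial_t\Gamma=P^3_2+P^1_4,\\
\partial_tA_{ij}=\nabla_i\nabla_jF-FA_{ik}A^k_j .
\end{gathered}
\end{equation}
Simons' identity reads $\nabla^2H=\Delta A+P^0_3$, and the curvature tensor has
the form $P^0_2$. Differentiating the last formula $k$ times and commuting
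derivatives, we obtain
\begin{equation}\label{evol}
\partial_t\nabla^kA=-(\nabla^2)^*\nabla^{k+2}A+P^{k+2}_3+P^k_5,
\end{equation}
where $(\nabla^2)^*$ is the formal adjoint of $\nabla^2$.

Every smooth closed initial immersion has a unique smooth solution of
\eqref{NF} on a maximal interval $[0,T)$, $T>0$; see \cite{HP}. If $T<\infty$,
then some $|\nabla^kA|$ is unbounded on $M\times[T/2,T)$. For otherwise, by
\eqref{var} and the Gauss--Weingarten equations, the metrics stay uniformly
equivalent and all derivatives of $f$ stay bounded in fixed charts. Then $f_t$
converges smoothly to an immersion, from which the flow can be restarted
(cf.\ \cite{KS}).

We also use the Michael--Simon inequality \cite{MS}: for every Lipschitz
function $v$ on a closed immersed hypersurface,
\begin{equation}\label{MS}
\|v\|_{L^{n/(n-1)}}\leq C\int_M\big(|\nabla v|+|H||v|\big)\,d\mu .
\end{equation}

The next lemma provides the weight. It concerns a single hypersurface, with
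intrinsic distance $d$. Points in different components have distance $\infty$.

\begin{lemma}\label{weight}
Let $M$ be a closed immersed hypersurface with $|A|\leq\frac1{2n}$, and let
$p\in M$. Then
\begin{equation}\label{vol}
\int_Me^{-d(p,\cdot)}\,d\mu\leq C,
\end{equation}
and there is a smooth function $\phi$ on $M$ with
\begin{equation}\label{phi}
C^{-1}e^{-2d(p,\cdot)}\leq\phi\leq Ce^{-2d(p,\cdot)},\qquad
|\nabla\phi|+|\nabla^2\phi|\leq C\phi .
\end{equation}
Moreover, every smooth tensor field $S$ satisfies
\begin{equation}\label{sob}
|S|^2(p)\leq C\sum_{j=0}^n\int_M|\nabla^jS|^2\phi\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
We use the classical comparison theorems (see \cite{Pe}). By the Gauss equation,
the sectional curvatures are at most $(2n)^{-2}$ in absolute value. Hence the
geodesic sphere of radius $r$ has area at most $Cr^{n-1}e^{r/2}$, which gives
\eqref{vol}.

As a curve in $\R^{n+1}$, a closed geodesic has curvature at most $\frac1{2n}$
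and, by Fenchel's theorem, total curvature at least $2\pi$. So its length is at
least $4n\pi$, and the injectivity radius is at least $2n\pi$ by Klingenberg's
lemma. Consequently, for each $z\in M$, the exponential map at $z$ is
$C$-bi-Lipschitz on the unit ball, and $|\nabla^2d(z,\cdot)|\leq C$ where
$\frac12\leq d(z,\cdot)\leq1$. Fix a smooth $\chi\geq0$ with $\chi=1$ on
$[0,\frac12]$ and $\chi=0$ on $[1,\infty)$, and put
\[
\phi(q)=\int_Me^{-2d(p,z)}\chi(d(z,q))\,d\mu(z).
\]
Since $|d(p,z)-d(p,q)|\leq1$ on the support of the integrand, \eqref{phi}
follows.

On the unit geodesic ball about $p$, the Euclidean Sobolev embedding applied to
$|S|$ gives $\|S\|_{L^{s'}}\leq C(\|S\|_{L^s}+\|\nabla S\|_{L^s})$ for
$\frac1{s'}=\frac1s-\frac1{2n}$. In $n$ such steps we pass from $L^2$ to
$L^\infty$. As $\phi\geq C^{-1}$ on this ball, we obtain \eqref{sob}.
\end{proof}

\section{Two weighted energy inequalities}

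Throughout this section, $f$ is a smooth solution of \eqref{NF} on
$M\times[0,1]$ such that, for $0<t\leq1$,
\begin{align}
|\nabla^kA|&\leq\kappa\,t^{-\frac{k+1}4}&&\text{for }0\leq k\leq n+2,\label{H1}\\
\int_M|A|^ne^{-|f_t-x|}\,d\mu_t&\leq\kappa^n&&\text{for }x\in\R^{n+1}.\label{H2}
\end{align}
Here $\kappa=\kappa(n)\leq\frac1{2n}$ is a small constant, determined in the
proofs below. The constants $C$ do not depend on $\kappa$.

Fix $p\in M$, and let $\phi$ be the function given by Lemma \ref{weight} for the
immersion $f_1$. We use this same function at all times, and set
\[
E_k(t)=\int_M|\nabla^kA|^2\phi\,d\mu_t .
\]
The metrics need not be uniformly equivalent as $t\to0$. The point of the next
lemma is that the loss is mild: the function $\lambda^4$ is integrable on
$(0,1)$.

\begin{lemma}\label{basic}
There is a constant $\Lambda(n)\geq1$ such that, with
$\lambda=\Lambda t^{-1/6}$,
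\begin{equation}\label{dphi}
|\nabla\phi|\leq\lambda\phi,\qquad|\nabla^2\phi|\leq\lambda^2\phi
\qquad\text{at each time }t\in(0,1].
\end{equation}
Consequently, for all $\rho\geq\lambda$, $\theta>0$ and $k\geq0$,
\begin{gather}
\sum_{j=0}^{k+1}\rho^{2(k+2-j)}E_j
\leq\theta E_{k+2}+C(n,k,\theta)\rho^{2k+4}E_0,\label{interp}\\
E_k'+E_{k+2}\leq C(n,k)\lambda^{2k+4}E_0
+\int_M|Q_k|\,|\nabla^kA|\,\phi\,d\mu_t,\label{energy}
\end{gather}
where $Q_k$ has the form $P^{k+2}_3+P^k_5$.
\end{lemma}

\begin{proof}
By \eqref{var} and \eqref{H1}, we have
$|\partial_tg|\leq C\kappa^2/t\leq\frac1{12t}$ for small $\kappa$, and
$|\partial_t\Gamma|\leq Ct^{-5/4}$. Since $\partial_t\,d\phi=0$ and
$\partial_t\nabla_i\nabla_j\phi=-\partial_t\Gamma^k_{ij}\,\partial_k\phi$, at each
point of $M$ and for almost every $t$ we get
\[
\partial_t\big(t^{1/12}|\nabla\phi|\big)\geq0,\qquad
\partial_t\big(t^{1/12}|\nabla^2\phi|\big)\geq-Ct^{-5/4}\,t^{1/12}|\nabla\phi| .
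\]
Integrating over $[t,1]$ and using \eqref{phi} gives first
$t^{1/12}|\nabla\phi|\leq C\phi$ and then
$t^{1/12}|\nabla^2\phi|\leq Ct^{-1/4}\phi$. This proves \eqref{dphi}.

Put $e_j=\rho^{-2j}E_j$. For $j\geq1$, one integration by parts gives
\[
e_j\leq\sqrt{e_{j-1}}\,\big(\sqrt{ne_{j+1}}+\sqrt{e_j}\big).
\]
Hence $e_j\leq\theta e_{j+1}+C_\theta e_{j-1}$ for every $\theta>0$. By induction
on $j$, we have $e_j\leq\theta e_{j+1}+C_{j,\theta}\,e_0$ for every $\theta>0$,
and \eqref{interp} follows.

Finally, we differentiate $E_k$ using \eqref{evol}. The terms coming from
$\partial_tg$ and $\partial_td\mu$ can be included in $Q_k$, so
\[
E_k'=-2\int_M\big\langle\nabla^{k+2}A,\nabla^2(\phi\nabla^kA)\big\rangle\,d\mu_t
+\int_M\langle Q_k,\nabla^kA\rangle\,\phi\,d\mu_t .
\]
By \eqref{dphi} and Young's inequality, the first term is at most
$-\frac32E_{k+2}+C(\lambda^2E_{k+1}+\lambda^4E_k)$. Now \eqref{interp} with
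$\rho=\lambda$ gives \eqref{energy}.
\end{proof}

The first energy inequality is the only place where \eqref{H2} is used. It also
bounds the weighted area of the initial hypersurface.

\begin{lemma}\label{low}
We have
\begin{equation}\label{E0}
\sup_{[0,1]}E_0\leq CE_0(0),\qquad \int_M\phi\,d\mu_0\leq C\big(1+E_0(0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in(0,1]$ and a Lipschitz function $v\geq0$. For $x\in\R^{n+1}$ let
$w=e^{-|f_t-x|}$. Then $|\nabla w|\leq w$, and $\|Aw\|_{L^n}\leq\kappa$ by
\eqref{H2}. H\"older's inequality and \eqref{MS} give
\[
\int_M|A|\,vw^2\,d\mu_t\leq\kappa\|vw\|_{L^{n/(n-1)}}
\leq C\kappa\int_M\big(|\nabla v|+v+|A|v\big)w\,d\mu_t .
\]
We integrate over $x\in\R^{n+1}$, which turns $w$ and $w^2$ into positive
constants. For small $\kappa$ the last term is absorbed, and
\begin{equation}\label{hardy}
\int_M|A|\,v\,d\mu_t\leq C\kappa\int_M\big(|\nabla v|+v\big)\,d\mu_t .
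\end{equation}

Now put
\[
X=\int_M|A|^6\phi\,d\mu_t,\qquad Y=\int_M|A|^2|\nabla A|^2\phi\,d\mu_t,\qquad
D=E_2+\lambda^4E_0 .
\]
By \eqref{interp}, $\lambda^2E_1\leq CD$. Integrating by parts in $Y$ and
dropping the term $-\frac12\int_M|\nabla|A|^2|^2\phi\,d\mu_t$, we find
\[
Y\leq\int_M|A|^3\big(|\Delta A|+\lambda|\nabla A|\big)\phi\,d\mu_t\leq C\sqrt{XD}.
\]
Take $v=|A|^5\phi$ in \eqref{hardy}. Since $\lambda\geq1$ and
$\lambda|A|^5\leq|A|^6+\lambda^4|A|^2$,
\[
X\leq C\kappa\int_M\big(|A|^4|\nabla A|+\lambda|A|^5\big)\phi\,d\mu_t
\leq C\kappa(X+Y+D)\leq C\kappa(X+D).
\]
Thus $X\leq C\kappa D$ for small $\kappa$, and therefore
\[
\int_M|Q_0|\,|A|\,\phi\,d\mu_t\leq C\big(\sqrt{XE_2}+Y+X\big)\leq C\sqrt\kappa\,D .
\]
For small $\kappa$, \eqref{energy} with $k=0$ becomes
$E_0'+\frac12D\leq C\lambda^4E_0$. Since $\int_0^1\lambda^4dt\leq C$, Gronwall's
inequality yields
\[
\sup_{[0,1]}E_0+\int_0^1D\,dt\leq CE_0(0).
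\]
Finally, by \eqref{var},
\[
\Big|\frac d{dt}\int_M\phi\,d\mu_t\Big|
\leq C\int_M|A|\big(|\nabla^2A|+|A|^3\big)\phi\,d\mu_t\leq C(E_0+E_2+X)\leq CD,
\]
while $\int_M\phi\,d\mu_1\leq C$ by \eqref{vol} and \eqref{phi}. Integration over
$[0,1]$ completes the proof.
\end{proof}

The constant $\kappa$ is now fixed. The second energy inequality is a linear
smoothing estimate.

\begin{lemma}\label{high}
Suppose that, for some $\ell\geq n+2$ and $K>0$,
\begin{equation}\label{HK}
|\nabla^kA|\leq Kt^{-\frac{k+1}4}\qquad\text{for }0\leq k\leq\ell
\end{equation}
on $M\times(0,1]$. Then $E_m(1)\leq C(n,\ell,K)E_0(0)$ for $0\leq m\leq2\ell-1$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $\ell$ and $K$. Let $\rho=\Lambda t^{-1/4}\geq\lambda$.
Each monomial of $Q_m$ contains at most $m+2\leq2\ell+1$ derivatives, so at most
one of its factors has order greater than $\ell$. Keeping a factor of highest
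order and estimating the others by \eqref{HK}, we get
\[
|Q_m|\leq C\sum_{j=0}^{m+2}\rho^{m+4-j}|\nabla^jA| .
\]
We insert this in \eqref{energy}, and use Young's inequality, $1/t\leq\rho^4$
and then \eqref{interp}:
\[
E_m'+\frac{m+2}{2t}E_m
\leq-\frac12E_{m+2}+C\sum_{j=0}^{m+1}\rho^{2(m+2-j)}E_j
\leq Ct^{-\frac{m+2}2}E_0 .
\]
That is, $\big(t^{(m+2)/2}E_m\big)'\leq CE_0$. Integrate over $[0,1]$ and apply
\eqref{E0}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $f$ be the solution of \eqref{NF} on its maximal interval $[0,T)$, and
define
\[
\Theta_\ell(t)=\sup_{x\in\R^{n+1}}\Big(\int_M|A|^ne^{-|f_t-x|/R}\,d\mu_t\Big)^{1/n}
+\max_{0\leq k\leq\ell}\,\max_M\,t^{\frac{k+1}4}|\nabla^kA| .
\]
This quantity is invariant when $f$ and $R$ are scaled together. It is
continuous on $[0,T)$, because the integral is locally Lipschitz in $t$,
uniformly in $x$. Its initial value $\sigma=\Theta_\ell(0)$ consists of the
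first term alone, and so does not depend on $\ell$.

\begin{lemma}\label{key}
Let $0<\tau<T$, $\tau\leq R^4$ and $\ell\geq n+2$. If $\Theta_{n+2}\leq\kappa$
and $\Theta_\ell\leq K$ on $[0,\tau]$, then
\[
\Theta_{\ell+1}(\tau)\leq C(n,\ell,K)\,\sigma .
\]
\end{lemma}

\begin{proof}
Again $C$ may depend on $\ell$ and $K$. By scaling we may assume that $\tau=1$,
so that $R\geq1$. Then \eqref{H1}, \eqref{H2} and \eqref{HK} hold. Let $d$ be
the intrinsic distance at time $1$, and put
\[
N(p)=\int_Me^{-2d(p,q)}|A_0|^n(q)\,d\mu_0(q).
\]
By \eqref{H1} we have $|F|\leq Ct^{-3/4}$, so $|f_1-f_0|\leq C$. Hence
$|f_0(q)-f_1(p)|\leq C+d(p,q)$, and since $R\geq1$,
\begin{equation}\label{move}
e^{-|f_1(p)-x|/R}\leq Ce^{d(p,q)}e^{-|f_0(q)-x|/R}
\qquad\text{for all }p,q\in M,\ x\in\R^{n+1}.
\end{equation}
The choice $x=f_1(p)$ shows that
\begin{equation}\label{Nsup}
N(p)\leq C\sigma^n\leq C.
\end{equation}
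For arbitrary $x$, Fubini's theorem, \eqref{move} and \eqref{vol} show that
\begin{equation}\label{Nint}
\int_MN\,e^{-|f_1-x|/R}\,d\mu_1\leq C\int_M|A_0|^ne^{-|f_0-x|/R}\,d\mu_0
\leq C\sigma^n .
\end{equation}

Now fix $p\in M$, and let $E_k$ be the corresponding energies of Section 3. By
H\"older's inequality, \eqref{phi} and the area bound in \eqref{E0},
\[
E_0(0)\leq CN(p)^{2/n}\big(1+E_0(0)\big)^{1-2/n}.
\]
In view of \eqref{Nsup}, this gives first $E_0(0)\leq C$ and then
$E_0(0)\leq CN(p)^{2/n}$. If $k\leq\ell+1$, then $k+n\leq2\ell-1$, so \eqref{sob}
and Lemma \ref{high} yield
\begin{equation}\label{point}
|\nabla^kA|^n(p,1)\leq C\Big(\sum_{m=k}^{k+n}E_m(1)\Big)^{n/2}\leq CN(p).
\end{equation}
The first term of $\Theta_{\ell+1}(1)$ is at most $C\sigma$ by \eqref{point} and
\eqref{Nint}. So is the second, by \eqref{point} and \eqref{Nsup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
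Multiply \eqref{small}, with center $y$, by $R^{-n-1}e^{-|y-x|/R}$ and integrate
over $y\in\R^{n+1}$. This gives $\sigma^n\leq C\varepsilon$. Let $C_*\geq1$ be the
constant of Lemma \ref{key} for $\ell=n+2$ and $K=\kappa$, and choose
$\varepsilon_0(n)\leq1$ so small that $C_*\sigma<\kappa$.

Let $I=[0,T)\cap[0,R^4]$. We have $\Theta_{n+2}(0)=\sigma<\kappa$. If $\tau\in I$
were the first time with $\Theta_{n+2}(\tau)=\kappa$, then Lemma \ref{key} would
give $\kappa\leq\Theta_{n+3}(\tau)\leq C_*\sigma<\kappa$. Hence
$\Theta_{n+2}<\kappa$ on $I$. By Lemma \ref{key} and induction on $\ell$,
\begin{equation}\label{all}
\Theta_\ell\leq C(n,\ell)\,\varepsilon^{1/n}\quad\text{on }I,
\qquad\text{for every }\ell .
\end{equation}
If $T\leq R^4$, then \eqref{all} bounds every $|\nabla^kA|$ on $M\times[T/2,T)$,
which contradicts the maximality of $T$. So $T>R^4$ and $I=[0,R^4]$. Since
$e^{-|f_t-x|/R}\geq e^{-1}$ on $f_t^{-1}(B_R(x))$, both inequalities in
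\eqref{concl} follow from \eqref{all}.
\end{proof}

\section{Application to the Willmore flow}

\begin{proof}[Proof of Theorem \ref{T2}]
The flow \eqref{WF} is the case $a=\frac12$, $b=-1$ of \eqref{NF}, so the first
assertion has already been proved. By \eqref{var} and the Codazzi equation,
\[
\frac d{dt}\,\frac12\int_M|A|^2d\mu_t
=\int_MF\Big(\Delta H-\frac12H|A|^2+\tr A^3\Big)d\mu_t=-\int_MF^2d\mu_t\leq0 .
\]
On any closed hypersurface, \eqref{MS} with $v=1$ and H\"older's inequality give
$\int_M|A|^nd\mu\geq C^{-1}$. At the time $t=R^4$ we have $|A|\leq C/R$ by
\eqref{concl}, and therefore
\[
C^{-1}\leq\int_M|A|^nd\mu_t\leq CR^{2-n}\int_M|A|^2d\mu_t
\leq CR^{2-n}\int_M|A_0|^2d\mu_0 .\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 1.3]{FHT}, global existence for \eqref{WF} is stated under
\eqref{small} and the further condition
$\int_M|A_0|^2d\mu_0\leq C\varepsilon_0R^{n-2}$. By Theorem \ref{T2}, no closed
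hypersurface satisfies both conditions once $\varepsilon_0$ is small in terms of
$n$ and $C$. For closed hypersurfaces and such $\varepsilon_0$, that statement
therefore holds vacuously.
\end{remark}

\end{document}
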